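\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\C}{\mathscr C}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\orig}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fph}{\widehat\varphi}
\newcommand{\fG}{\widehat G}
\newcommand{\ttau}{\tilde\tau}

\title{A Ladder Expansion and a Short Proof of the Infra-Red Bound\\ for the Random Connection Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

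\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the infra-red bound and the triangle condition for the random connection model, a theorem of Heydenreich, van der Hofstad, Last and Matzke. The proof covers their finite-variance, spread-out and long-range models, including the marginal case $d=6$, $\alpha=2$, with the same error terms. In place of the Hara--Slade expansion, we iterate an exact identity obtained by exploring a cluster one piece at a time. Each coefficient of the resulting expansion is bounded by a single ladder diagram, and the ladders are summed as a geometric series. Pivotal points, the BK inequality and the Margulis--Russo formula are not needed.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The random connection model}

A \emph{connection function} is an even measurable function $\ph\colon\Rd\to[0,1]$ with $0<q_\ph:=\int\ph<\infty$. The \emph{random connection model} (RCM) is the random graph $\xi$ whose vertex set is a Poisson process $\eta$ of intensity $\lambda\ge0$ on $\Rd$ and in which, given $\eta$, each pair $\{x,y\}$ is an edge with probability $\ph(x-y)$, independently. Adding deterministic vertices $x_1,\dots,x_n$, with edges drawn by the same rule, gives the graph $\xi^{x_1,\dots,x_n}$. The \emph{cluster} $\C(u)$ is the vertex set of the component of $u$ in $\xi^u$. The two-point function, the expected cluster size and the critical intensity are
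\[
\tau_\lambda(x)=\mathbb P_\lambda(\orig\longleftrightarrow x\text{ in }\xi^{\orig,x}),\qquad
\chi(\lambda)=\E_\lambda|\C(\orig)|,\qquad
\lambda_c=\inf\{\lambda:\mathbb P_\lambda(|\C(\orig)|=\infty)>0\}.
\]
We write $\star$ for convolution and $\widehat f(k)=\int e^{ik\cdot x}f(x)\dd x$. The \emph{triangle} is $\triangle_\lambda=\lambda^2\sup_x\tau_\lambda^{\star3}(x)$.

As in \cite[Section~5.1]{HHLM}, we choose the unit of length so that
\[
q_\ph=1 .
\]
Remark~\ref{rem:scale} explains how to undo this choice. We put $s(k):=1-\fph(k)$. This function is continuous and even, and $0<s(k)\le2$ for $k\ne\orig$.

\subsection{Conditions on the connection function}

Three classes of connection functions are treated in \cite{HHLM}, each with its own small parameter $\beta$. We list only the requirements that we use. They are contained in conditions (H1.2), (H2.2), (H3.2) and (H3.3) of that paper.

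\paragraph{(H1): Finite-variance model.} Here $\ph=\ph_d$ and $\ph^{\star4}(\orig)\le g(d)$, where $g(d)\to0$ as $d\to\infty$. We set $\beta=g(d)^{1/4}$.

\paragraph{(H2): Spread-out model.} Here $d$ is fixed, $\ph=\ph_L$ for $L\ge1$, and $\|\ph\|_\infty\le c_0L^{-d}$ with $c_0$ independent of $L$. We set $\beta=L^{-d}$ and $\alpha=\infty$.

\paragraph{(H3): Long-range spread-out model.} Here $\ph=\ph_L$ and $\beta$ are as in (H2), and there are $\alpha,b_*,c_1,c_2>0$, independent of $L$, such that
\begin{equation}\label{eq:H3}
s(k)\ge\begin{cases}
c_1(L|k|)^{\alpha\wedge2}&\text{if }L|k|\le b_*\text{ and }\alpha\ne2,\\
c_1(L|k|)^2\log\frac1{L|k|}&\text{if }L|k|\le b_*\text{ and }\alpha=2,\\
c_2&\text{if }L|k|>b_*.
\end{cases}
\end{equation}

\subsection{Main results}

Our aim is to prove the following theorem, which is \cite[Theorem~1.2]{HHLM}.

\begin{theorem}[Infra-red bound and triangle condition]\label{thm:main}
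Suppose that one of the following holds:
\begin{enumerate}
\item $\ph$ satisfies (H1) and $d$ is sufficiently large;
\item $\ph$ satisfies (H2) or (H3), with $d>3(\alpha\wedge2)$ if $\alpha\ne2$ and $d\ge6$ if $\alpha=2$, and $L$ is sufficiently large.
\end{enumerate}
Then, for all $\lambda\in[0,\lambda_c]$ and all $k\ne\orig$,
\begin{equation}\label{eq:main}
\lambda|\widehat\tau_\lambda(k)|\le\frac{|\fph(k)|+C\beta}{\fph(\orig)-\fph(k)},\qquad\triangle_\lambda\le C\beta,
\end{equation}
where $C$ does not depend on $d$ in the first case, nor on $L$ in the second.
\end{theorem}

At the critical point, $\widehat\tau_{\lambda_c}$ is the Fourier transform in $L^2$. We show that it has a version that is continuous away from the origin, and that this version is the pointwise limit of $\widehat\tau_\lambda$ as $\lambda\nearrow\lambda_c$.

All cases follow from one criterion. Define
\begin{equation}\label{eq:rho}
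\rho_m:=\int\frac{|\fph(k)|^m}{s(k)^3}\frac{\mathrm dk}{(2\pi)^d},\qquad
a:=(\|\ph\|_\infty+\rho_2)^{1/2},\qquad
\eps:=(\rho_2\rho_4)^{1/4}.
\end{equation}

\begin{theorem}[A random walk criterion]\label{thm:criterion}
There are absolute constants $\eps_0,C>0$ with the following property. For every $d$ and every connection function with $q_\ph=1$ and $\eps\le\eps_0$, we have $\lambda_c\le1+Ca\eps$ and
\[
\lambda|\widehat\tau_\lambda(k)|\le\frac{|\fph(k)|+Ca\eps}{s(k)},\qquad\triangle_\lambda\le C\eps^2\qquad(\lambda\in[0,\lambda_c],\ k\ne\orig).
\]
\end{theorem}

\begin{remark}[Other units of length]\label{rem:scale}
For general $q=q_\ph$, apply Theorem~\ref{thm:criterion} to $x\mapsto\ph(q^{1/d}x)$ at intensity $\lambda q$. This dilation preserves $\triangle_\lambda$, $\|\ph\|_\infty$ and $q^{-3}\ph^{\star4}(\orig)$, the last being the quantity that \cite{HHLM} bounds by $g(d)$. It preserves $\lambda\widehat\tau_\lambda$ and $\fph/q$ up to a rescaling of $k$, and it replaces $L$ by $Lq^{-1/d}$ in \eqref{eq:H3}. The proof in Section~\ref{sec:proofs} then gives \eqref{eq:main} with $C\beta q$ in the numerator. Condition \eqref{eq:H3} is used only for $d\le6$, where $C$ acquires a factor $1\vee q$. So \eqref{eq:main} holds as written whenever $q_\ph$ is bounded along the family, as it is in the examples of \cite{HHLM}. Some convention of this kind is implicit there too, since the first bound in \eqref{eq:main} is not invariant under dilations.
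\end{remark}

\subsection{Literature overview and discussion}

The triangle condition is due to Aizenman and Newman \cite{AN}. Hara and Slade \cite{HS} verified it on the lattice by adapting the lace expansion of Brydges and Spencer \cite{BS} to percolation. Long-range lattice models were treated in \cite{HHS}, where integrals like $\rho_2$ serve as the small parameter. The RCM was introduced by Penrose \cite{Pen}. The proof of Theorem~\ref{thm:main} in \cite{HHLM}, like its extension to marked models in \cite{DH}, carries the Hara--Slade expansion over to the continuum.

Several recent works on finite-range lattice percolation avoid that expansion. Duminil-Copin and Panis \cite{DP} treat spread-out models through a reversed Simon--Lieb inequality with an additive error. Duminil-Copin, Markar, Panis and Slade \cite{DMPS} give a random walk argument that yields the triangle condition, with an arbitrarily small loss in the decay exponent of the two-point function. Blanc-Renaudie \cite{BR} approximates connections by a Markov chain of clusters in which each cluster interacts with the previous one. These results do not cover Theorem~\ref{thm:main}, which asks for the exact exponent, the constant $1+O(\beta)$, uniformity in $d$, and heavy tails.

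The closest precursor of our starting point is the partially reversed Simon--Lieb inequality of Panis and Schapira \cite{PS}. There, a connection is restarted where it leaves a set and is then required to avoid a cluster. The opposite inequality, without the avoidance, goes back to Hammersley \cite{Ham}. Our identity \eqref{eq:key} is an exact counterpart of these inequalities. We order the exit points and let each of them avoid only what was explored before it. Being an equality, it can be iterated. To our knowledge, the resulting expansion and its ladder bounds are new.

Several other ingredients are known ideas, for which we include proofs. Lemma~\ref{lem:remove} is the finite-cluster case of the stopping-set property \cite{MPS,HHLM}. Lemma~\ref{lem:tree} is a version of the tree-graph inequality of \cite{AN}. The lattice form of \eqref{eq:sprinkle} appears in \cite{Hut} and is central to \cite{DMPS}. Estimating diagrams by operator norms, and the bootstrap itself, are standard \cite{Sla}. Hara \cite{Har} distributes a displacement over both sides of a diagram. The use of a convolution Banach algebra in the bootstrap is taken from Bolthausen, van der Hofstad and Kozma \cite{BHK}.

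\subsection{Overview, discussion of proof, and notation}

\paragraph{Overview of the proof.}
Let $G_\lambda=\delta_\orig+\lambda\tau_\lambda$ be the mean measure of $\C(\orig)$. For a branching random walk, the analogous measure has convolution inverse $\delta_\orig-\lambda\ph$. We show that $G_\lambda^{-1}$ is close to this. Inverting $G_\lambda$ amounts to solving the Ornstein--Zernike equation \cite{LZ}.

Section~\ref{sec:prelim} describes the exploration. Section~\ref{sec:expansion} turns it into a series $G_\lambda^{-1}=\delta_\orig-\lambda\ph+\pi_2-\pi_3+\cdots$. Section~\ref{sec:diagrams} bounds the $\pi_n$ by ladders and sums these. Section~\ref{sec:bootstrap} closes the argument by continuity in $\lambda$, and Section~\ref{sec:proofs} deduces the theorems. The appendix estimates $\rho_2$ and $\rho_4$.

\paragraph{Differences from the earlier proof.}
The expansion of \cite{HHLM} cuts connections at pivotal points, and a BK inequality for the RCM bounds its $n$th coefficient by $2\cdot3^n$ diagrams. Here there is one diagram per coefficient, and it comes from first and second moments of a cluster.

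A ladder has two disjoint rails, so the weight $1-\cos(k\cdot x)$ can be shared between them. A single weighted $L^2$ norm then replaces the displacement diagrams $W_\lambda$ and $H_\lambda$ of \cite{HHLM}, and only first differences of Fourier transforms occur. Under (H1), the operator that adds a rung need not be small in supremum norm, but its square is. This removes the separate treatment of short distances. Finally, the bootstrap tracks one quantity rather than three.

\paragraph{Some notation.}
We identify an integrable function with the measure of which it is the density. We also write measures such as $G_\lambda$ as functions, with $\delta_\orig$ acting as a Dirac function. The norm $\|\cdot\|_1$ is total variation, $\|\cdot\|_2$ refers to Lebesgue measure, and $\|\cdot\|_\infty$ is the supremum. Unless stated otherwise, $C$ is an absolute constant that may change from line to line. For finite $A\subset\Rd$ and $k\in\Rd$, put
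\[
\ph_A(y):=1-\prod_{x\in A}(1-\ph(y-x)),\qquad\omega_k(x):=|1-e^{ik\cdot x}|.
\]
Thus $\ph_A(y)$ is the probability that a vertex at $y$ has a neighbor in $A$. The function $\omega_k$ is even and subadditive, and $\omega_k(x)^2=2[1-\cos(k\cdot x)]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson processes and the subcritical phase}

For measurable $h\colon\Rd\to[0,1]$, the \emph{$h$-model} is the RCM on a Poisson process with intensity function $\lambda h$. We denote its expectation by $\E^h$, and write $\E=\E^1$.

We use three facts about Poisson processes \cite[Chapters~3--5]{LP}. Independent Poisson processes superpose to a Poisson process. Sorting the points independently into classes yields independent Poisson processes (the marking theorem). Finally, for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E^h\sum_{\substack{x_1,\dots,x_n\in\eta\\\text{distinct}}}F(\xi^u,\vec x)=\lambda^n\int\E^h\big[F(\xi^{u,x_1,\dots,x_n},\vec x)\big]\prod_{i=1}^nh(x_i)\dd\vec x .
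\end{equation}
This is the multivariate Mecke equation, applied after averaging over the edges.

We quote one result on percolation, which is also taken as known in \cite{HHLM}:
\begin{equation}\label{eq:sharp}
\chi(\lambda)<\infty\qquad\text{for all }\lambda<\lambda_c .
\end{equation}
It is due to Meester \cite{Mee}; see \cite{CL} for arbitrary integrable $\ph$. Counting paths with \eqref{eq:mecke} gives $\chi(\lambda)\le\sum_n\lambda^n$, so $\lambda_c\ge1$.

Until Section~\ref{sec:proofs} we assume that $\lambda<\lambda_c$, and we often omit the subscript $\lambda$. Every $h$-model can be obtained from the stationary model by deleting vertices, so its clusters have mean size at most $\chi(\lambda)$.

By \eqref{eq:mecke}, the mean measure of $\C(\orig)$ is $G=\delta_\orig+\lambda\tau$. Also $\tau(x)=\E[\ph_{\C(\orig)}(x)]$ for $x\ne\orig$. We use this formula at $x=\orig$ too, which affects no integral. Since $\ph_A(y)\le\sum_{x\in A}\ph(y-x)$,
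\begin{equation}\label{eq:first}
\E^h[\ph_{\C(u)}(y)]\le\tau(y-u)\le\ttau(y-u),\qquad\text{where }\ttau:=\ph\star G=\ph+\lambda\,\ph\star\tau .
\end{equation}

\subsection{Exploring a cluster}

\begin{lemma}[Removing a cluster]\label{lem:remove}
In the $h$-model, conditionally on $\C(u)=A$, the graph $\xi^u\setminus A$ has the law of the $h(1-\ph_A)$-model.
\end{lemma}

\begin{proof}
Let $c(A)$ be the probability that the random graph on a finite vertex set $A$ is connected. A set of vertices containing $u$ equals $\C(u)$ if and only if it is connected and no edge leaves it. We sum over all finite candidates and apply \eqref{eq:mecke}. For $F\ge0$, and with $A=\{u,x_1,\dots,x_n\}$, this gives
\[
\E^h\big[F(\C(u),\xi^u\setminus\C(u))\big]=\sum_{n\ge0}\frac{\lambda^n}{n!}\int c(A)\,\E^h\big[F(A,\xi)\mathbf 1\{\text{no edge joins $A$ to $\eta$}\}\big]\prod_{i=1}^nh(x_i)\dd\vec x .
\]
The points of $\eta$ with and without a neighbor in $A$ form independent Poisson processes of intensities $\lambda h\ph_A$ and $\lambda h(1-\ph_A)$. Hence the expectation on the right equals $e^{-\lambda\int h\ph_A}\,\E^{h(1-\ph_A)}[F(A,\xi)]$. The left side is therefore unchanged when $F(A,\cdot)$ is replaced by its mean in the $h(1-\ph_A)$-model, which is the claim.
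\end{proof}

\begin{definition}[The exploration]\label{def:explore}
Let $u\in\Rd$ and let $p\colon\Rd\to[0,1]$ be measurable. In the $h$-model, color each $y\in\eta$ independently red with probability $p(y)$, and white otherwise. Color $u$ white.

Let $W$ be the cluster of $u$ in the white subgraph. Let $B=\{b_1,b_2,\dots\}$ be the set of red vertices with a neighbor in $W$, listed in lexicographic order. Put $A_1=W$. For $i=1,\dots,|B|$, let $\C_i$ be the cluster of $b_i$ after deleting $A_i$ and all $b_j$ with $j>i$, and put $A_{i+1}=A_i\cup\C_i$.
\end{definition}

\begin{lemma}[Decomposition of a cluster]\label{lem:explore}\leavevmode
\begin{enumerate}
\item[(a)] $\C(u)$ is the disjoint union of $W,\C_1,\dots,\C_{|B|}$. For $i\le|B|$, the set $A_i$ is connected, contains $u$ and a neighbor of $b_i$, and does not contain $b_i$.
\item[(b)] $W$ has the law of $\C(u)$ in the $h(1-p)$-model. Given $W$, the set $B$ is a Poisson process of intensity $\lambda hp\,\ph_W$.
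\item[(c)] Given $W,B,\C_1,\dots,\C_{i-1}$, the set $\C_i$ has the law of $\C(b_i)$ in the $h(1-\ph_{A_i})$-model.
\end{enumerate}
\end{lemma}

\begin{proof}
The pieces are disjoint and connected, and each $\C_i$ is attached to $W$ at $b_i$. Their union contains $B$, and hence contains every neighbor of each of its vertices. This gives (a).

The white subgraph is an $h(1-p)$-model with $u$ added. By Lemma~\ref{lem:remove}, given $W$, the other white vertices span an $h(1-p)(1-\ph_W)$-model. The red points, and the edges with a red endpoint, have not been examined so far. The red points split into $B$, of intensity $\lambda hp\,\ph_W$, and an independent process of intensity $\lambda hp(1-\ph_W)$. This gives (b).

By superposition, given $W$ and $B$, the vertices outside $A_1\cup B$ span an $h(1-\ph_{A_1})$-model, to which $b_1,b_2,\dots$ are attached as added vertices. This is (c) for $i=1$. Revealing $\C_1$ examines no edge at $b_2,b_3,\dots$. So by Lemma~\ref{lem:remove} and the identity $(1-\ph_{A_1})(1-\ph_{\C_1})=1-\ph_{A_2}$, the same description then holds with $A_2$ and $b_2,b_3,\dots$. Induction gives (c).
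\end{proof}

\subsection{A tree-graph inequality}

\begin{lemma}[Second moment]\label{lem:tree}
For all $u,y,z\in\Rd$,
\[
\E\big[\ph_{\C(u)}(y)\,\ph_{\C(u)}(z)\big]\le\int G(t-u)\,\ttau(y-t)\,\ttau(z-t)\dd t .
\]
\end{lemma}

\begin{proof}
Explore with $p\equiv1$, so that $W=\{u\}$ and $B$ is Poisson with intensity at most $\lambda\ph(\cdot-u)$. For nonnegative functions of $(u,h)$, define
\[
PF(u,h):=\E^h\sum_iF\big(b_i,h(1-\ph_{A_i})\big).
\]
For $f\ge0$ on $\Rd$, let $H_f(u,h):=\E^h\sum_{t\in\C(u)}f(t)$. Lemma~\ref{lem:explore} gives $H_f=f+PH_f$, so $\sum_{n\ge0}P^nf\le H_f$. Since $H_1\le\chi(\lambda)$, it follows that $P^n1\to0$.

Now let $F(u,h):=\E^h[\ph_{\C(u)}(y)\ph_{\C(u)}(z)]\le1$ and $f(t):=\ttau(y-t)\ttau(z-t)$. Bound both factors in $F$ using
\[
\ph_{\C(u)}\le\ph(\cdot-u)+\sum_i\ph_{\C_i},
\]
and multiply out. The terms that use the same $\C_i$ twice contribute $PF(u,h)$. In the other terms, successive conditioning with Lemma~\ref{lem:explore}(c) and \eqref{eq:first} replaces each $\ph_{\C_i}$ by the upper bound $\tau(\cdot-b_i)$. Because $B$ is Poisson, these terms contribute at most
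\[
(\ph+\lambda\ph\star\tau)(y-u)\,(\ph+\lambda\ph\star\tau)(z-u)=f(u).
\]
Thus $F\le f+PF$, and iteration gives $F\le H_f+P^n1$. Let $n\to\infty$ and take $h\equiv1$.
\end{proof}

\section{The expansion}\label{sec:expansion}

From now on we explore the stationary model, $h\equiv1$. The input of an exploration is a pair $(u,p)$, and its output is the list of pairs $(b_i,\ph_{A_i})$. Let $G^h(u,\cdot)$ be the mean measure of $\C(u)$ in the $h$-model. Taking mean measures in Lemma~\ref{lem:explore} gives the key identity
\begin{equation}\label{eq:key}
G(\cdot-u)=G^{1-p}(u,\cdot)+\E\sum_iG^{1-\ph_{A_i}}(b_i,\cdot).
\end{equation}
Each summand on the right has the same form as the first term, with $(b_i,\ph_{A_i})$ in place of $(u,p)$. We can therefore feed each output into a new, independent exploration.

\begin{definition}[Expansion coefficients]
Let $\nu_0$ be the unit mass at the pair $(\orig,1)$. Define measures $\nu_n$ on pairs by
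\[
\int F\dd\nu_{n+1}=\int\E\Big[\sum_iF(b_i,\ph_{A_i})\Big]\,\nu_n(\mathrm du,\mathrm dp),
\]
where the exploration inside the expectation has input $(u,p)$. Let $\pi_n$ be the $u$-marginal of $\nu_n$, and let
\[
R_n:=\int G^{1-p}(u,\cdot)\,\nu_n(\mathrm du,\mathrm dp).
\]
\end{definition}

For $n\ge1$ the pairs are parametrized by a point and a finite set, which supplies the measurable structure. All these measures are finite, because $\E|B|\le\chi(\lambda)$. Note that $\pi_0=R_0=\delta_\orig$ and $\pi_1=\lambda\ph$.

\begin{prop}[The expansion]\label{prop:expansion}
If $\sum_n\|\pi_n\|_1<\infty$, then
\[
\Big(\delta_\orig-\lambda\ph+\sum_{n\ge2}(-1)^n\pi_n\Big)\star G=\delta_\orig .
\]
\end{prop}

\begin{proof}
Integrating \eqref{eq:key} against $\nu_n$ gives $\pi_n\star G=R_n+R_{n+1}$. The alternating sum telescopes to
\[
\sum_{n=0}^N(-1)^n\pi_n\star G=\delta_\orig+(-1)^NR_{N+1},
\]
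and $\|R_{N+1}\|_1\le\chi(\lambda)\|\pi_N\|_1\to0$.
\end{proof}

\section{Diagrammatic bounds}\label{sec:diagrams}

\subsection{Bounding the coefficients by ladders}

\begin{definition}[Ladders]
Let $\sigma\ge0$ be even and integrable, and let $S:=\delta_\orig+\sigma$. The ladder with $n\ge1$ rungs is
\[
\Lambda_n(x):=\int\sigma(t_1)\sigma(y_1)\prod_{j=1}^n\sigma(y_j-t_j)\prod_{j=1}^{n-1}\big[\sigma(y_{j+1}-t_j)\,S(t_{j+1}-y_j)\big]\,\sigma(x-t_n)\sigma(x-y_n)\dd\vec t\dd\vec y .
\]
Its \emph{rungs} are the lines $t_jy_j$. Its \emph{rails} are the paths $\orig,t_1,y_2,t_3,\dots,x$ and $\orig,y_1,t_2,y_3,\dots,x$. The rungs divide it into two \emph{end cells} and $n-1$ \emph{inner cells}, each containing one line of each rail.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate[label=left:$\orig$] (o) at (0,0);
\coordinate[label=above:$t_1$] (t1) at (1.5,0.6);
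\coordinate[label=below:$y_1$] (y1) at (1.5,-0.6);
\coordinate[label=above:$y_2$] (y2) at (3.5,0.6);
\coordinate[label=below:$t_2$] (t2) at (3.5,-0.6);
\coordinate[label=above:$t_3$] (t3) at (5.5,0.6);
\coordinate[label=below:$y_3$] (y3) at (5.5,-0.6);
\coordinate[label=right:$x$] (x) at (7,0);
\draw (o)--(t1)--(y1)--(o) (t1)--(y2)--(t2)--(y3) (t3)--(y3)--(x)--(t3);
\draw[dashed] (y1)--(t2) (y2)--(t3);
\foreach \v in {o,t1,y1,y2,t2,t3,y3,x} \fill (\v) circle (1.6pt);
\end{tikzpicture}
\caption{The ladder $\Lambda_3$. Solid lines stand for $\sigma$ and dashed lines for $S$.}
\end{figure}

\begin{prop}[Ladder bound]\label{prop:ladder}
Let $\lambda\le2$ and $\sigma=2\ttau$. Then $\pi_2\le\sigma\cdot(\ph\star\sigma)$, and $\pi_{n+2}\le\Lambda_n$ for $n\ge1$.
\end{prop}

\begin{proof}
We have $\ttau\le\sigma$, $\lambda\ttau\le\sigma$ and $G\le S$. Consider an exploration with input $(u,p)$. For $b\in\eta$, let $\C^{-b}$ be the cluster of $u$ after deleting $b$. If $b=b_i$, then by Lemma~\ref{lem:explore}(a) the vertex $b$ is red, it has a neighbor in $\C^{-b}$, and $A_i\subseteq\C^{-b}$. Hence, for $f\ge0$, the Mecke equation and Lemma~\ref{lem:tree} give
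\begin{align*}
\E\sum_if(b_i)\ph_{A_i}(y)&\le\lambda\int f(b)p(b)\,\E\big[\ph_{\C(u)}(b)\ph_{\C(u)}(y)\big]\dd b\\
&\le\iint f(b)p(b)\,G(t-u)\sigma(b-t)\sigma(y-t)\dd t\dd b .
\end{align*}
For the input $(\orig,1)$, every $b_i$ is a neighbor of $\orig$. In that case $\ph_{\C(u)}(b)$ may be replaced by $\ph(b)$ in the first line, and \eqref{eq:first} gives the bound $\int f(b)\ph(b)\sigma(y)\dd b$. For a general input, the same argument without the factor $\ph_{A_i}(y)$ gives
\[
\E\sum_if(b_i)\le\int f(b)p(b)\sigma(b-u)\dd b .
\]

These bounds are linear in $p$. So let $m_n(\cdot,y)$ be the $u$-marginal of $p(y)\,\nu_n(\mathrm du,\mathrm dp)$. Integrating the three bounds against $\nu_n$, we get
\begin{align*}
m_1(b,y)&\le\ph(b)\sigma(y),\\
m_{n+1}(b,y)&\le\iint m_n(u,b)\,G(t-u)\sigma(b-t)\sigma(y-t)\dd t\dd u,\\
\pi_{n+1}(b)&\le\int m_n(u,b)\,\sigma(b-u)\dd u .
\end{align*}
The first and third lines give the bound on $\pi_2$. Inserting the second line $n$ times gives, with $y_{n+1}=x$,
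\[
\pi_{n+2}(x)\le\int\ph(y_0)\sigma(y_1)\prod_{j=1}^n\big[G(t_j-y_{j-1})\sigma(y_j-t_j)\sigma(y_{j+1}-t_j)\big]\sigma(x-y_n)\dd y_0\cdots\mathrm dy_n\dd\vec t .
\]
The integral over $y_0$ equals $\ttau(t_1)\le\sigma(t_1)$. Bounding the other factors $G$ by $S$ yields $\Lambda_n(x)$.
\end{proof}

\subsection{Summing the ladders}

\begin{prop}[Sum of all ladders]\label{prop:sum}
Let $\sigma\ge0$ be even and integrable, with $\|\sigma\|_\infty\vee\|\sigma\|_2\le M$ and $\|\sigma^{\star3}\|_\infty\le\vartheta^2$. If $\vartheta>0$ is small enough in terms of $M$, then $\Lambda:=\sum_{n\ge1}\Lambda_n$ satisfies
\[
\int\Lambda\le C\vartheta^2,\qquad\int\omega_k^2\,\Lambda\le C\vartheta\,\|\omega_k\sigma\|_2^2\qquad(k\in\Rd),
\]
where $C$ depends only on $M$.
\end{prop}

\begin{proof}
In this proof $C$ may depend on $M$, and $\vartheta\le1$. We work in the spaces $L^r(\sigma(z)\mathrm dz)$, $r\in\{1,2,\infty\}$, with norms $\|\cdot\|_{(r)}$, operator norms $\|\cdot\|_{r\to r'}$ and pairing $\langle f,f'\rangle=\int ff'\sigma$. For an even finite measure $K\ge0$, let
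\[
T[K]f:=K\star(\sigma f).
\]
This operator is symmetric, preserves positivity, and increases with $K$. By duality and interpolation,
\begin{equation}\label{eq:schur}
\|T[K]^j\|_{r\to r}\le\|T[K]^j1\|_\infty .
\end{equation}
The map $Jf=K\star f$ from $L^2(\mathrm dz)$ to $L^2(\sigma\,\mathrm dz)$ satisfies $JJ^*=T[K\star K]$. Hence
\begin{equation}\label{eq:TT}
\|K\star f\|_{(2)}^2\le\|T[K\star K]\|_{2\to2}\,\|f\|_2^2 .
\end{equation}
Fix $k$ and put $w=\omega_k\sigma$. Since $\omega_k(\orig)=0$, we also have $w=\omega_kS$. The following functions and operators describe end cells and inner cells that carry zero, one or two factors $\omega_k$:
\begin{gather*}
v_0=\sigma\star\sigma,\qquad v_1=w\star\sigma,\qquad v_2=w\star w,\\
T_0=T[\sigma\star S],\qquad T_1=T[w\star S],\qquad T_2=T[w\star w].
\end{gather*}

\emph{Step 1: ladders without displacement.}
We have $\|v_0\|_\infty\le M^2$ and $\|v_0\|_{(1)}=\sigma^{\star3}(\orig)\le\vartheta^2$. Therefore
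\[
T_01=v_0+\sigma^{\star3}\le v_0+\vartheta^2\le C,\qquad
T_0^21\le\|\sigma\star S\|_\infty\|v_0\|_{(1)}+\vartheta^2\,T_01\le C\vartheta^2 .
\]
By \eqref{eq:schur}, for small $\vartheta$ the operator $\R:=\sum_{j\ge0}T_0^j$ satisfies $\|\R\|_{r\to r}\le C$ for all three values of $r$. Since $T_0$ is self-adjoint, also $\|T_0\|_{2\to2}=\|T_0^2\|_{2\to2}^{1/2}\le C\vartheta$.

Let $z_j$ be the vector along the $j$th rung, from the first rail to the second. Integrate $\Lambda_n(x)$ over $x$, and then over the positions of the rungs from right to left, keeping the $z_j$ fixed. Since all lines are even, the end cells yield $v_0(z_1)$ and $v_0(z_n)$, and the inner cells yield $(\sigma\star S)(z_{j+1}-z_j)$. Thus $\int\Lambda_n=\langle v_0,T_0^{n-1}v_0\rangle$, and
\[
\int\Lambda=\langle v_0,\R v_0\rangle\le C\|v_0\|_{(1)}\|v_0\|_\infty\le C\vartheta^2 .
\]

\emph{Step 2: ladders with displacement.}
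By subadditivity, $\omega_k(x)$ is at most the sum of $\omega_k$ over the increments of either rail. Use one rail for each of the two factors in $\omega_k(x)^2$. Each resulting term is a ladder in which one line on each rail has been replaced by $w$. An inner cell with one such line yields $w\star S$ or $w\star\sigma\le w\star S$. Integrating as in Step~1 and summing over the numbers of unweighted cells, we get
\begin{equation}\label{eq:five}
\begin{aligned}
\int\omega_k^2\,\Lambda\le{}&2\langle v_0,\R v_2\rangle+\langle v_0,\R T_2\R v_0\rangle\\
&+2\langle v_1,\R v_1\rangle+4\langle v_0,\R T_1\R v_1\rangle+2\langle v_0,\R T_1\R T_1\R v_0\rangle .
\end{aligned}
\end{equation}
The first line covers the terms with both weights in the same cell. The second covers two distinct cells, of which two, one or none are end cells.

By Cauchy--Schwarz, $\|T_2\|_{1\to\infty}\le\|v_2\|_\infty\le\|w\|_2^2$. By \eqref{eq:TT} and $\sigma\star\sigma\le\sigma\star S$,
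\[
\|v_1\|_{(2)}^2\le\|T_0\|_{2\to2}\|w\|_2^2\le C\vartheta\|w\|_2^2 .
\]
Next, $T[S\star S]1=\sigma+2v_0+\sigma^{\star3}\le C$. So \eqref{eq:schur} and \eqref{eq:TT}, applied to translates of $w$, give
\[
\|T_1\|_{1\to2}=\|T_1\|_{2\to\infty}\le\sup_z\|S\star w(\cdot-z)\|_{(2)}\le C\|w\|_2 .
\]
Together with $\|v_0\|_{(1)}\le\vartheta^2$, these bounds show that the five terms in \eqref{eq:five} are at most $C\|w\|_2^2$ times $\vartheta^2$, $\vartheta^4$, $\vartheta$, $\vartheta^{5/2}$ and $\vartheta^4$, respectively.
\end{proof}

\section{Bootstrap analysis}\label{sec:bootstrap}

Throughout this section we assume that $\eps\le1$. Cauchy--Schwarz and $|\fph|\le1$ give $\rho_4\le\rho_3\le\eps^2\le\rho_2$. Splitting the integral at $s=1/2$ gives $\rho_2\le8\|\ph\|_2^2+4\rho_4\le12$. In particular,
\begin{equation}\label{eq:ae}
\eps\le a\le4 .
\end{equation}

\subsection{The bootstrap norm}

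For an even finite signed measure $\mu$ on $\Rd$, put
\[
I_k(\mu):=\tfrac12\int\omega_k^2\dd|\mu|,\qquad\|\mu\|:=\|\mu\|_1+\sup_{k\ne\orig}\frac{I_k(\mu)}{s(k)} .
\]
If $\mu\ge0$, then $I_k(\mu)=\widehat\mu(\orig)-\widehat\mu(k)$. Applying this to $|\mu|$, $|\mu'|$ and their convolution shows that
\begin{equation}\label{eq:leibniz}
I_k(\mu\star\mu')\le I_k(\mu)\|\mu'\|_1+\|\mu\|_1I_k(\mu').
\end{equation}
Hence $\|\mu\star\mu'\|\le\|\mu\|\|\mu'\|$. Absolutely convergent series converge in this norm. So $\A:=\{\mu:\|\mu\|<\infty\}$ is a commutative Banach algebra with unit $\delta_\orig$. Note that $\|\ph\|=2$.

\begin{lemma}[Continuity]\label{lem:cont}
The map $\lambda\mapsto G_\lambda$ is continuous from $[0,\lambda_c)$ to $\A$.
\end{lemma}

\begin{proof}
Let $0\le\lambda<\lambda'\le\lambda_1<\lambda_c$. Explore from $\orig$ at intensity $\lambda'$ with $p\equiv1-\lambda/\lambda'$. Then $W$ has mean measure $G_\lambda$, and $B$ has mean measure $(\lambda'-\lambda)\tau_\lambda$. So \eqref{eq:key} and \eqref{eq:first} give
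\begin{equation}\label{eq:sprinkle}
0\le G_{\lambda'}-G_\lambda\le(\lambda'-\lambda)\,\ph\star G_\lambda\star G_{\lambda'} .
\end{equation}
If $(\lambda'-\lambda)\chi(\lambda_1)\le1/2$, then \eqref{eq:leibniz} yields
\[
I_k(G_{\lambda'})\le I_k(G_\lambda)+\tfrac12I_k(\ph\star G_\lambda)+\tfrac12I_k(G_{\lambda'}).
\]
All terms are finite, so $G_\lambda\in\A$ implies $G_{\lambda'}\in\A$. Starting from $G_0=\delta_\orig$, we reach $G_{\lambda_1}\in\A$ in finitely many steps. Now \eqref{eq:sprinkle} gives $\|G_{\lambda'}-G_\lambda\|\le2(\lambda'-\lambda)\|G_{\lambda_1}\|^2$.
\end{proof}

\begin{definition}[Good intensities]
We call $\lambda\in[0,\lambda_c)$ \emph{good} if $G_\lambda$ is invertible in $\A$ and
\[
\Gamma_\lambda:=G_\lambda^{-1}-(\delta_\orig-\lambda\ph)\qquad\text{satisfies}\qquad\|\Gamma_\lambda\|\le\tfrac14 .
\]
\end{definition}

\subsection{Consequences of the bootstrap bound}

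\begin{lemma}[Fourier bounds]\label{lem:fourier}
Let $\lambda$ be good and put $\gamma=\|\Gamma_\lambda\|$. Then $\lambda\le1+\gamma$ and $\|G^{-1}\|\le4$. For $k\ne\orig$,
\begin{equation}\label{eq:IR}
0<\fG(k)\le\frac8{s(k)},\qquad\lambda|\widehat\tau(k)|\le\frac{|\fph(k)|+16\gamma}{s(k)} .
\end{equation}
Whenever $0<s(l)\le s(l')$,
\begin{equation}\label{eq:diffG}
|\fG(l)-\fG(l')|\le C\,s(l-l')^{1/2}\,s(l)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $1/\fG=1-\lambda\fph+\widehat\Gamma$. At the origin this reads $0<1/\chi=1-\lambda+\widehat\Gamma(\orig)$. Hence $\lambda\le1+\gamma$ and $\|G^{-1}\|\le1+2\lambda+\gamma\le4$. Since $|\widehat\Gamma(k)-\widehat\Gamma(\orig)|\le\gamma s(k)$,
\begin{equation}\label{eq:lower}
1/\fG\ge1/\chi+(\lambda-\gamma)s .
\end{equation}
As $s\le2$, we have $1/\chi\ge s/(2\chi)\ge(1-\lambda-\gamma)s/2$. Thus $1/\fG\ge(1+\lambda-3\gamma)s/2\ge s/8$.

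It also follows from \eqref{eq:lower} that $\lambda s\fG\le1+\gamma s\fG\le1+8\gamma$. Together with $\lambda\widehat\tau=\fG-1=(\lambda\fph-\widehat\Gamma)\fG$, this gives the second bound in \eqref{eq:IR}.

For \eqref{eq:diffG}, note that
\[
|\cos(l\cdot x)-\cos(l'\cdot x)|=\tfrac12|\omega_l(x)^2-\omega_{l'}(x)^2|\le\tfrac12\omega_{l-l'}(x)\big(\omega_l(x)+\omega_{l'}(x)\big).
\]
By Cauchy--Schwarz, every $\mu\in\A$ therefore satisfies
\begin{equation}\label{eq:diff}
|\widehat\mu(l)-\widehat\mu(l')|\le2\|\mu\|\,s(l-l')^{1/2}s(l')^{1/2}\qquad\text{if }s(l)\le s(l').
\end{equation}
Apply this to $\mu=G^{-1}$ and multiply by $\fG(l)\fG(l')\le64/(s(l)s(l'))$.
\end{proof}

\begin{lemma}[Bounds on the lines of the ladder]\label{lem:lines}
Let $\lambda$ be good and $\sigma=2\ttau$. Then $\|\sigma\|_\infty\vee\|\sigma\|_2\le C$ and $\|\sigma^{\star3}\|_\infty\le C\eps^2$. Moreover, for all $k$,
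\[
\|\omega_k\sigma\|_2^2\le Ca^2s(k),\qquad\|\omega_k\cdot(\ph\star\sigma)\|_2^2\le C\eps^2s(k).
\]
\end{lemma}

\begin{proof}
Since $\tau\le1$, we have $\sigma\le2(1+\lambda)\le6$. By \eqref{eq:IR}, $|\widehat\sigma|\le16|\fph|/s$. Plancherel's theorem and Fourier inversion give $\|\sigma\|_2^2\le C\rho_2\le C$ and $\|\sigma^{\star3}\|_\infty\le C\rho_3\le C\eps^2$.

Let $\psi=\ph^{\star m}$ with $m\in\{1,2\}$. Suppose that $l-l'=\pm k$ and $0<s(l)\le s(l')$. We claim that
\begin{equation}\label{eq:claim}
|(\widehat\psi\fG)(l)-(\widehat\psi\fG)(l')|\le C\,s(k)^{1/2}\frac{|\widehat\psi(l)|}{s(l)^{3/2}}+C\,|\widehat\psi(l)-\widehat\psi(l')| .
\end{equation}
The left side is at most $|\widehat\psi(l)||\fG(l)-\fG(l')|+|\widehat\psi(l)-\widehat\psi(l')|\fG(l')$, and \eqref{eq:diffG} bounds the first summand. If $s(l')\ge1/2$, then $\fG(l')\le16$, which bounds the second. If $s(l')<1/2$, then $\widehat\psi(l)\ge1/4$. In that case \eqref{eq:diff} bounds the second summand by $Cs(k)^{1/2}s(l')^{-1/2}$, which is absorbed by the first term on the right of \eqref{eq:claim}. This proves the claim.

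By Plancherel's theorem, $\|\omega_kf\|_2^2=(2\pi)^{-d}\int|\widehat f(l+k)-\widehat f(l)|^2\dd l$. Apply \eqref{eq:claim} to each pair $\{l,l+k\}$, ordered by the value of $s$, to obtain
\[
\|\omega_k\cdot(\ph^{\star m}\star G)\|_2^2\le C\rho_{2m}\,s(k)+C\|\omega_k\ph^{\star m}\|_2^2 .
\]
It remains to bound the last term. Recall that $\int\omega_k^2\ph=2s(k)$. For $m=1$ this gives $\|\omega_k\ph\|_2^2\le2\|\ph\|_\infty s(k)$, as required. For $m=2$, subadditivity gives $\omega_k^2\ph^{\star2}\le4(\omega_k^2\ph)\star\ph$. By the Cauchy--Schwarz and Young inequalities,
\[
\|\omega_k\ph^{\star2}\|_2^2\le\|\omega_k^2\ph^{\star2}\|_2\,\|\ph^{\star2}\|_2\le8s(k)\|\ph\|_2\|\ph^{\star2}\|_2\le64\,\eps^2s(k).
\]
The last step uses $\|\ph^{\star m}\|_2^2\le8\rho_{2m}$. Since $\rho_4\le\eps^2$, the proof is complete.
\end{proof}

\subsection{The bootstrap argument}

\begin{prop}[All subcritical intensities are good]\label{prop:boot}
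There is an absolute constant $\eps_0>0$ such that, if $\eps\le\eps_0$, then every $\lambda\in[0,\lambda_c)$ is good and satisfies $\|\Gamma_\lambda\|\le Ca\eps$.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is good, and let $\sigma=2\ttau$. Then $\lambda\le2$, so Proposition~\ref{prop:ladder} gives
\[
\sum_{n\ge2}\pi_n\le\Phi:=\sigma\cdot(\ph\star\sigma)+\Lambda .
\]
By Lemma~\ref{lem:lines}, Proposition~\ref{prop:sum} applies with an absolute $M$ and with $\vartheta=C\eps$, provided that $\eps_0$ is small. Using $\ph\le\sigma$ and \eqref{eq:ae}, we obtain
\begin{align*}
\int\Phi&\le\sigma^{\star3}(\orig)+C\eps^2\le Ca\eps,\\
\int\omega_k^2\,\Phi&\le\|\omega_k\sigma\|_2\,\|\omega_k\cdot(\ph\star\sigma)\|_2+C\eps\|\omega_k\sigma\|_2^2\le Ca\eps\,s(k).
\end{align*}
In particular, Proposition~\ref{prop:expansion} applies. Convolving its conclusion with $G^{-1}$ gives $\Gamma_\lambda=\sum_{n\ge2}(-1)^n\pi_n$. So, for small $\eps_0$,
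\begin{equation}\label{eq:improve}
\lambda\text{ good}\quad\Longrightarrow\quad\|\Gamma_\lambda\|\le Ca\eps\le\tfrac18 .
\end{equation}

Now let $\lambda$ be good, and let $\lambda'<\lambda_c$ satisfy $D:=\|G_{\lambda'}-G_\lambda\|\le1/8$. Since $\|G_\lambda^{-1}\|\le4$, the Neumann series shows that $G_{\lambda'}$ is invertible, with $\|G_{\lambda'}^{-1}-G_\lambda^{-1}\|\le32D$. Hence
\[
\|\Gamma_{\lambda'}\|\le\tfrac18+32D+2|\lambda'-\lambda| .
\]
By Lemma~\ref{lem:cont}, the map $\lambda\mapsto G_\lambda$ is uniformly continuous on each interval $[0,\lambda_1]$ with $\lambda_1<\lambda_c$. So goodness propagates through that interval in steps of a fixed size. Since $\Gamma_0=0$, every $\lambda<\lambda_c$ is good, and \eqref{eq:improve} gives the bound.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\lambda<\lambda_c$. Proposition~\ref{prop:boot} and Lemma~\ref{lem:fourier} give the infra-red bound and $\lambda\le1+Ca\eps$. Hence $\lambda_c\le1+Ca\eps$. Since $\lambda\le2$ and $2\tau\le\sigma$, Lemma~\ref{lem:lines} gives $\triangle_\lambda\le C\eps^2$ and $\|\tau_\lambda\|_2\le C$.

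To reach $\lambda_c$, give the points of the critical model independent uniform labels in $[0,\lambda_c]$, and realize intensity $\lambda$ by keeping the points with label at most $\lambda$. A path has finitely many vertices, so $\tau_\lambda\nearrow\tau_{\lambda_c}$ pointwise as $\lambda\nearrow\lambda_c$. By monotone convergence, $\triangle_{\lambda_c}\le C\eps^2$ and $\tau_{\lambda_c}\in L^2$. By dominated convergence, $\tau_\lambda\to\tau_{\lambda_c}$ in $L^2$.

By \eqref{eq:IR} and \eqref{eq:diffG}, the functions $\lambda\widehat\tau_\lambda=\fG_\lambda-1$ are uniformly bounded and equicontinuous on compact subsets of $\Rd\setminus\{\orig\}$. Their convergence in $L^2$ is therefore locally uniform there, and the limit is a continuous version of $\lambda_c\widehat\tau_{\lambda_c}$. The infra-red bound passes to the limit at every $k\ne\orig$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
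We use Proposition~\ref{prop:rw} below and $\ph^{\star2}(\orig)\le\|\ph\|_\infty\le1$. Under (H1) with $d\ge7$, we get $\rho_2\le C$ and $\rho_4\le Cg(d)$. Thus $a\le C$ and $\eps\le C\beta$. Under (H2) or (H3), in the stated dimensions, we get $\eps^2\le a^2\le C'\beta$ with $C'$ independent of $L$.

In all cases $\eps\to0$ as $\beta\to0$, and $\eps^2\le a\eps=O(\beta)$. The result follows from Theorem~\ref{thm:criterion}.
\end{proof}

\appendix
\section{Random walk properties}

\begin{prop}[Random walk integrals]\label{prop:rw}\leavevmode
\begin{enumerate}
\item[(a)] If $d\ge7$, then $\rho_m\le C\ph^{\star m}(\orig)$ for $m\in\{2,4\}$, with $C$ absolute.
\item[(b)] Assume (H3), with either $\alpha<2$ and $d>3\alpha$, or $\alpha=2$ and $d=6$. Then $\rho_2\le C'L^{-d}$ with $C'$ independent of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts use the inequality $s(2k)\le4s(k)$, which follows from $\omega_{2k}\le2\omega_k$.

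(a) Let $V_j$ be the Lebesgue measure of $\{k:s(k)\le4^{-j}/2\}$. The inequality gives $V_{j+1}\le2^{-d}V_j$, and Markov's inequality gives $V_0\le2^m\int\fph^{\,m}$. Splitting the integral according to the size of $s$, we find
\[
\int\frac{\fph^{\,m}}{s^3}\le8\int\fph^{\,m}+\sum_{j\ge0}2^{6j+9}V_j\le\Big(8+2^{m+9}\sum_{j\ge0}2^{(6-d)j}\Big)\int\fph^{\,m}.
\]
The last series is at most $2$, and $\int\fph^{\,m}=(2\pi)^d\ph^{\star m}(\orig)$.

(b) The inequality lets us replace $(b_*,c_2)$ in \eqref{eq:H3} by $(b_*/2,c_2/4)$. So we may assume that $b_*\le1/2$. The region $L|k|>b_*$ contributes at most $c_2^{-3}\ph^{\star2}(\orig)\le c_2^{-3}c_0L^{-d}$ to $\rho_2$. In polar coordinates with $r=L|k|$, the rest contributes at most a constant times
\[
L^{-d}\int_0^{1/2}r^{d-1-3\alpha}\dd r\quad\text{if }\alpha<2,\qquad
L^{-6}\int_0^{1/2}\frac{\mathrm dr}{r\log^3(1/r)}\quad\text{if }\alpha=2,\ d=6 .
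\]
Both integrals are finite.
\end{proof}

\end{document}
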